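# A short proof of the limit formula for rectangular spherical integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet and Huang computed the large-dimension limit of the rectangular spherical integral from a large deviation principle for the Dyson Bessel process. We give a direct proof that uses no stochastic calculus, free probability or large deviation theory. A maximum principle in $\mathbb R^n$ compares the integral with the least action of $n$ classical particles. Hölder's and Jensen's inequalities then identify the limit of that action.

## 1. The theorem

Let $\beta\in\{1,2\}$ and $m\ge n$, with $m/n\to1+\alpha\in[1,\infty)$. Let $\mathcal M$ be the space of real ($\beta=1$) or complex ($\beta=2$) $n\times m$ matrices, with inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^*B$. The rectangular spherical integral is
$$I_{n,m}(A,B)=\iint e^{\beta n\langle A,UBV^*\rangle}\,dU\,dV,$$
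where $U,V$ are Haar orthogonal ($\beta=1$) or unitary ($\beta=2$) matrices of sizes $n,m$. Write $s(A)=(s_1\le\dots\le s_n)$ for the singular values, and $\hat\nu(A)=\frac1{2n}\sum_i(\delta_{s_i}+\delta_{-s_i})$.

For a symmetric probability measure $\nu$ with finite second moment, put
$$\mathcal E(\nu)=\iint\log|x-y|\,d\nu\,d\nu+\alpha\int\log|x|\,d\nu,\qquad 
\mathcal P(\nu)=\frac{\pi^2}3\int\Big(\frac{d\nu}{dx}\Big)^3dx+\frac{\alpha^2}4\int\frac{d\nu}{x^2}.$$
Here $\mathcal P(\nu)=\infty$ if $\nu$ has no density. Terms with coefficient zero are always omitted. Define
$$\mathcal J(\nu_A,\nu_B)=\inf\int_0^1\Big(\int u_t^2\,d\nu_t+\mathcal P(\nu_t)\Big)dt .$$
The infimum is over weakly continuous curves of symmetric probability measures from $\nu_A$ to $\nu_B$, and over fields $u$ with $\partial_t\nu_t+\partial_x(u_t\nu_t)=0$ weakly. Requiring a density at every $t\in(0,1)$ does not change it (Remark 4). Finally, set
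$$I^\alpha(\nu_A,\nu_B)=\nu_A(x^2)+\nu_B(x^2)-\mathcal E(\nu_A)-\mathcal E(\nu_B)-\mathcal J(\nu_A,\nu_B)+c_\alpha,$$
$$c_\alpha=\tfrac12(1+\alpha)^2\log(1+\alpha)-\tfrac12\alpha^2\log\alpha-\tfrac32(1+\alpha).$$
This is the functional of Guionnet and Huang [GH, Theorem 1.1], with their constant made explicit. The hypotheses below are exactly theirs.

**Theorem 1.** *Suppose that $\hat\nu(A_n)\to\nu_A$ and $\hat\nu(B_n)\to\nu_B$ weakly, with bounded second moments, and that $\mathcal E(\nu_A),\mathcal E(\nu_B)>-\infty$. Let $Q_A,Q_B$ be the quantile functions of $|x|$ under $\nu_A,\nu_B$, and put*
$$d_n=\frac1n\sum_{i=1}^ns_i(A_n)s_i(B_n)-\int_0^1Q_AQ_B .$$
*Then $\mathcal J(\nu_A,\nu_B)<\infty$ and*
$$\frac1{n^2}\log I_{n,m}(A_n,B_n)=\frac\beta2I^\alpha(\nu_A,\nu_B)+\beta d_n+o(1).$$
*If $\hat\nu(A_n)(x^2)\to\nu_A(x^2)$, or the same holds for $B$, then $d_n\to0$, so the limit is $\frac\beta2I^\alpha(\nu_A,\nu_B)$.*

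**The term $d_n$.** The statement in [GH] omits $d_n$. The proof there uses $2$-Wasserstein convergence of the initial data (Assumption 1 of [GH]), under which $d_n\to0$. Some such condition is needed. Take $s_i(A_n)=s_i(B_n)=i/n$, but for even $n$ replace the largest singular value by $\sqrt n$. All the hypotheses hold, while $d_n$ tends to $1$ along even $n$ and to $0$ along odd $n$, so there is no limit. Theorem 1 therefore proves the conclusion of [GH, Theorem 1.1] in every case in which it is true.

### Previous work

For the Hermitian (HCIZ) integral, Matytsin [Ma] found the limit heuristically, by discarding the Laplacian in a viscous Hamilton–Jacobi equation. Menon [Me] related this to the Calogero–Moser system. Further heuristic derivations are in [BBMP] and, for rectangular matrices, [FG]. The Hermitian formula was proved through large deviations of Dyson Brownian motion [GZ, G].

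The only proof of the rectangular formula that I know is that of [GH]. The extension to generalized Bessel functions in [HM] takes the large deviation principle of [GH] as input.

Two recent papers concern the Hermitian case. Bertucci, Lions and Souganidis [BLS] develop viscosity solutions on Wasserstein space for the controlled Dyson equation, and announce an application to large deviations. Maillard and Mourrat [MM] start from the known limit formula and prove convergence of a nearest-neighbour discretization of the action, for compactly supported $L^3$ endpoints.

### What is new

The main contribution is the proof. The term $d_n$ is a by-product.

The proof in [GH] first establishes large deviation principles for two measure-valued processes. It uses Girsanov transformations with singular drifts, exponential tightness, ordinary and rectangular free convolution, a three-stage smoothing of paths, and estimates on individual particles. It also needs Hilbert transform identities to convert the rate function into the action $\mathcal J$.

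None of this is needed if the noise is removed before $n\to\infty$. Proposition 2 does so at fixed $n$, with an explicit error, by calculus in $\mathbb R^n$. This justifies Matytsin's discarded Laplacian. The remaining action is convex, so arbitrary paths can be discretized by averaging, with no smoothing (Lemma 3). The process-level principle [GH, Theorem 1.2] is bypassed: it is neither used nor reproved.

The individual devices are classical. They are the logarithmic transform [Fl], integration of a Laplacian bound along a path [LY], and doubling of variables [CL]. The constant $\zeta(2)$ arises as it does for Riesz energies on curves [MMRS]. The concavity of the function $W$ below also underlies the couplings in [GH].

## 2. Preliminaries

Put $N=\beta n$ and $\alpha_n=(m-n+1-1/\beta)/n$, so that $0\le\alpha_n\to\alpha$. For $x\in\mathbb R^n$, let $D_x\in\mathcal M$ be the matrix with diagonal $x$ and zeros elsewhere. Euclidean norms are written $|\cdot|$. On the cone $\Lambda=\{0\le x_1\le\dots\le x_n\}$ define
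$$W(x)=\frac1{2n}\sum_{i<j}\big(\log(x_j-x_i)+\log(x_j+x_i)\big)+\frac{\alpha_n}2\sum_i\log x_i .$$
Let $C=\{x\in\Lambda:W(x)>-\infty\}$. This convex set is the interior of $\Lambda$, except that $x_1=0$ is allowed when $\alpha_n=0$.

### Four textbook facts

**(F1)** Von Neumann's trace inequality: $\max_{U,V}\langle A,UBV^*\rangle=s(A)\cdot s(B)$.

**(F2)** In the coordinates $X=UD_xV^*$, $x\in\Lambda$, Lebesgue measure on $\mathcal M$ is a constant multiple of $e^{2NW(x)}dx\,dU\,dV$. On smooth functions of $X$ that depend only on $x$, the Laplacian of $\mathcal M$ acts as $\Delta+2N\nabla W\cdot\nabla$ in the interior of $\Lambda$. See [Fo, Ch. 3] and [He, Ch. II, §3].

**(F3)** The Laguerre–Selberg integral [Fo, Ch. 4]:
$$Z:=\int_Ce^{N(2W(y)-|y|^2/2)}dy=2^{-n}\Big(\frac2N\Big)^{\beta nm/2}\prod_{j=1}^n\frac{\Gamma(\beta j/2)\,\Gamma(\beta(m-n+j)/2)}{\Gamma(\beta/2)} .$$
Stirling's formula and Riemann sums then give
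$$\frac2{Nn}\log Z\to\Big(\int_0^1+\int_\alpha^{1+\alpha}\Big)(u\log u-u)\,du=c_\alpha. \tag{1}$$

**(F4)** Consider a weakly continuous curve of probability measures whose initial value has finite second moment. It has a velocity field with $\int_0^1\!\int u_t^2\,d\nu_t\,dt<\infty$ if and only if it is absolutely continuous in the $2$-Wasserstein metric with square-integrable speed. The least value of this integral is the integral of the squared speed [AGS, Theorems 8.2.1 and 8.3.1].

### The particle action

We have $\partial_iW=\frac1n\sum_{j\ne i}\frac{x_i}{x_i^2-x_j^2}+\frac{\alpha_n}{2x_i}$. Square this and sum over $i$. The cross terms containing $\alpha_n$ cancel by antisymmetry. The terms with three distinct indices cancel because $\sum_{\rm cyclic}\frac{u}{(u-v)(u-w)}=0$. What remains is
$$P(x):=|\nabla W(x)|^2=\frac1{2n^2}\sum_{i<j}\Big(\frac1{(x_j-x_i)^2}+\frac1{(x_j+x_i)^2}\Big)+\frac{\alpha_n^2}4\sum_i\frac1{x_i^2}. \tag{2}$$
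The formulas show that $W$ is concave and $P$ is convex on $C$. They also show that, for $x\in C$ and $z\in\Lambda$,
$$W(x+z)\ge W(x),\qquad P(x+z)\le P(x),\qquad W(x)\le(1+\alpha_n)\sqrt n\,|x|. \tag{3}$$

For $a,y\in C$ and $t>0$, define
$$S_t(a,y)=\inf_\gamma\frac12\int_0^t\big(|\dot\gamma|^2+P(\gamma)\big),\qquad L_t(a,y)=\inf_\gamma\frac12\int_0^t|\dot\gamma-\nabla W(\gamma)|^2\ \ge0,$$
where $\gamma$ ranges over $H^1$ paths in $C$ from $a$ to $y$. Expanding the square gives
$$L_t(a,y)=S_t(a,y)+W(a)-W(y)\ \ge\ \frac{|y-a|^2}{2t}+W(a)-W(y). \tag{4}$$

Both functions are finite and continuous in $(t,y)$. Indeed, rescaling time gives $S_t\le\max(t/t',t'/t)\,S_{t'}$, and appending a unit-speed segment from $y$ to $y'$ costs locally $O(|y-y'|)$. Set $L_0(a,a)=0$ and $L_0(a,y)=\infty$ for $y\ne a$. By (4), $(t,y)\mapsto L_t(a,y)$ is then lower semicontinuous on $[0,1]\times C$.

## 3. Removing the noise at fixed $n$

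Fix $a,b\in C$ and $K>0$. Let $G$ be a standard Gaussian vector in the real Euclidean space $\mathcal M$. For $t\in[0,1]$ and $x\in\mathbb R^n$, put
$$g(X)=-\frac K2|s(X)-b|^2,\qquad\phi(t,x)=\frac1N\log\mathbb E\exp\Big(Ng\big(D_x+\sqrt{(1-t)/N}\,G\big)\Big).$$

**Proposition 2.** *There is $y\in C$ such that*
$$-L_1(a,b)-K\ \le\ \phi(0,a)\ \le\ -L_1(a,y)-\frac K4|y-b|^2+K .$$

*Proof.* The function $\phi$ is nonpositive and continuous, and it is smooth for $t<1$. It is invariant under permutations and sign changes of the coordinates of $x$. For $x\in\Lambda$ we have $\phi(1,x)=-\frac K2|x-b|^2$. The heat equation on $\mathcal M$ and (F2) give
$$\partial_t\phi+\nabla W\cdot\nabla\phi+\frac12|\nabla\phi|^2+\frac1{2N}\Delta\phi=0\quad\text{on }[0,1)\times C. \tag{5}$$
At points of $C$ with $x_1=0$, this holds by continuity.

*Lower bound.* By (F1), the function $g(X)+\frac K2|X|^2=K\,s(X)\cdot b-\frac K2|b|^2$ is a maximum of affine functions. Hence $X\mapsto g(X+Y)+\frac K2|X|^2$ is convex for every $Y$. By Hölder's inequality, $\phi(t,x)+\frac K2|x|^2$ is convex in $x$. Thus $\Delta\phi\ge-Kn\ge-KN$.

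Let $\gamma$ be an $H^1$ path in $C$ from $a$ to $b$, and put $h=\dot\gamma-\nabla W(\gamma)$. By (5),
$$\frac d{dt}\phi(t,\gamma(t))=h\cdot\nabla\phi-\frac12|\nabla\phi|^2-\frac{\Delta\phi}{2N}\le\frac12|h|^2+\frac K2 .$$
Integrate, use $\phi(1,b)=0$, and take the infimum over $\gamma$.

*Upper bound.* On $[0,1]\times\mathbb R^n\times C$, consider the upper semicontinuous function
$$\Theta(t,x,y)=\phi(t,x)-\frac K2|x-y|^2-L_t(a,y)+Kt .$$
Since $\phi\le0$, both $|x-y|$ and $L_t(a,y)$ are bounded on each superlevel set. By (3) and (4), $y$ is then bounded and $W(y)$ is bounded below. So the superlevel sets are compact, and $\Theta$ attains its maximum at some $(t,x,y)$. Replacing $x$ by its sorted absolute values preserves $\phi$ and does not increase $|x-y|$. We may therefore assume $x\in\Lambda$.

Suppose that $t<1$. Maximality in $x\in\mathbb R^n$ gives
$$p:=\nabla\phi(t,x)=K(x-y),\qquad\Delta\phi(t,x)\le Kn .$$
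If $x_i=x_j$, symmetry gives $p_i=p_j$, so $y_i=y_j$. If $x_1=0$, symmetry gives $p_1=0$, so $y_1=0$. Since $y\in C$, it follows that $x\in C$, and (5) applies at $(t,x)$.

Put $v=\nabla W(y)+p$. Then $y+\varepsilon v\in C$ for small $\varepsilon>0$. This includes the case $y_1=0$, where $\partial_1W(y)=0$ and $v_1=Kx_1\ge0$. Extending paths with constant velocity $v$ shows that
$$L_{t+\varepsilon}(a,y+\varepsilon v)\le L_t(a,y)+\frac\varepsilon2|p|^2+o(\varepsilon).$$
Compare $\Theta(t+\varepsilon,x+\varepsilon v,y+\varepsilon v)$ with the maximum, divide by $\varepsilon$, and let $\varepsilon\to0$. Using (5), we get
$$0\ge\partial_t\phi+p\cdot v-\frac12|p|^2+K
=K(x-y)\cdot\big(\nabla W(y)-\nabla W(x)\big)-\frac{\Delta\phi}{2N}+K .$$
The first term on the right is nonnegative because $W$ is concave. So the right side is at least $K/2$, a contradiction.

Hence $t=1$, and
$$\phi(0,a)=\Theta(0,a,a)\le\Theta(1,x,y)=-\frac K2\big(|x-b|^2+|x-y|^2\big)-L_1(a,y)+K .$$
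Finally, $|x-b|^2+|x-y|^2\ge\frac12|y-b|^2$. ∎

## 4. The limits of $W$ and $P$

Let $\mathcal K$ be the closed convex cone of nonnegative nondecreasing functions in $L^2(0,1)$. Write $\|\cdot\|$ for the $L^2$ norm. Associate to a symmetric measure $\nu$ the quantile function $Q$ of $|x|$ under $\nu$. This is an isometry from the symmetric measures with finite second moment, in the $2$-Wasserstein metric, onto $\mathcal K$. In these terms,
$$\mathcal E(Q)=\frac12\iint\log|Q(\xi)^2-Q(\eta)^2|\,d\xi\,d\eta+\alpha\int_0^1\log Q,\qquad
\mathcal P(Q)=\frac{\pi^2}{12}\int_0^\infty\rho^3+\frac{\alpha^2}4\int_0^1Q^{-2},$$
where $\rho=2\,d\nu/dx$ on $(0,\infty)$ is the density of the law of $Q$. By (F4),
$$\mathcal J(\nu_A,\nu_B)=\inf\int_0^1\big(\|\dot Q_t\|^2+\mathcal P(Q_t)\big)dt, \tag{6}$$
over $\mathcal K$-valued paths in $H^1([0,1];L^2)$ from $Q_A$ to $Q_B$.

From now on, vectors in $\mathbb R^n$ depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence. Identify $x\in\mathbb R^n$ with the step function equal to $x_i$ on the cell $(\frac{i-1}n,\frac in)$. Then $\|x\|^2=|x|^2/n$ and $\Lambda\subset\mathcal K$.

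By Helly's selection theorem, a sequence in $\mathcal K$ converges weakly in $L^2$ (written $\rightharpoonup$) if and only if it is bounded in $L^2$ and converges almost everywhere. The convergence hypotheses of Theorem 1 thus say that $s(A_n)\rightharpoonup Q_A$ and $s(B_n)\rightharpoonup Q_B$.

Put $\delta=(|\alpha_n-\alpha|+1/n)^{1/4}$, which tends to $0$. We discretize $Q\in\mathcal K$ by slightly shifted cell averages:
$$[Q]_i=n\int_{(i-1)/n}^{i/n}Q+\delta\Big(1+\frac in\Big).$$
Then $[Q]\in C$ and $\|[Q]-Q\|\to0$.

**Lemma 3.** *Let $Q\in\mathcal K$, and let $x\in C$ satisfy $x\rightharpoonup Q$. Then*
$$\limsup\tfrac2nW(x)\le\mathcal E(Q)\le\liminf\tfrac2nW([Q]), \tag{7}$$
$$\liminf\tfrac1nP(x)\ge\mathcal P(Q),\qquad\tfrac1nP([Q])\le\mathcal P(Q)+O(\delta^2). \tag{8}$$
*The constant in $O(\delta^2)$ does not depend on $Q$.*

*Proof of (7).* Let $\Omega_n$ be the set of pairs $(\xi,\eta)$ lying in different cells. Then
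$$\tfrac2nW(x)=\frac12\iint_{\Omega_n}\log|x(\xi)^2-x(\eta)^2|\,d\xi\,d\eta+\alpha_n\int_0^1\log x .$$
The positive parts of the integrands are bounded in $L^2$, hence uniformly integrable. Fatou's lemma gives the first inequality. If $\alpha=0$, bound the last term by $\alpha_n\|x\|\to0$.

For the second inequality we may assume $\mathcal E(Q)>-\infty$, so the integrands defining $\mathcal E(Q)$ are integrable. Replacing $\alpha_n$ by $\alpha$ changes $\frac2nW([Q])$ by at most $\delta^4(|\log\delta|+\|[Q]\|)$, which tends to $0$. Now drop the shift, and apply Jensen's inequality to each term $\log([Q]_j\pm[Q]_i)$ and $\log[Q]_i$. This gives
$$\tfrac2nW([Q])\ge\frac12\iint_{\Omega_n}\log|Q(\xi)^2-Q(\eta)^2|\,d\xi\,d\eta+\alpha\int_0^1\log Q-o(1).$$
The right side tends to $\mathcal E(Q)$ by dominated convergence.

*Proof of (8).* Put $R_k(x)=k^2n^{-3}\sum_{i\le n-k}(x_{i+k}-x_i)^{-2}$. By (2),
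$$\frac1nP(x)=\sum_{k\ge1}\frac{R_k(x)}{2k^2}+\frac1{2n^3}\sum_{i<j}\frac1{(x_i+x_j)^2}+\frac{\alpha_n^2}4\int_0^1x^{-2}.$$
By Fatou's lemma, the sum of the last two terms has lower limit at least $\frac{\alpha^2}4\int Q^{-2}$. At $[Q]$ this sum is at most $\frac{\alpha^2}4\int Q^{-2}+O(\delta^2)$, by $[Q]_i\ge\delta$ and Jensen's inequality. Since $\sum_k\frac1{2k^2}=\frac{\pi^2}{12}$, it remains to prove, for each $k$, that
$$R_k([Q])\le\int\rho^3\le\liminf R_k(x). \tag{9}$$
Here $\int\rho^3=\infty$ if the law of $Q$ has no density.

For the first inequality, assume that $\rho$ exists. Fix $\theta\in(0,1)$ and put $q_i=Q((i-\theta)/n)$. The interval $(q_i,q_{i+k})$ has $\rho$-mass $k/n$, so Hölder's inequality gives
$$(k/n)^3\le(q_{i+k}-q_i)^2\int_{q_i}^{q_{i+k}}\rho^3 .$$
Each point lies in at most $k$ of these intervals. Summing over $i$ therefore gives $R_k(q)\le\int\rho^3$. The average of $q$ over $\theta$ is the vector of cell averages of $Q$. Since $R_k$ is convex and the shift only increases gaps, $R_k([Q])\le\int\rho^3$.

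For the second inequality, consider
$$\rho_n=\frac1n\sum_{i\le n-k}\frac{\mathbf 1_{(x_i,x_{i+k})}}{x_{i+k}-x_i}.$$
At most $k$ summands are nonzero at any point, so $\int\rho_n^3\le R_k(x)$ by Hölder's inequality. The distribution function of $\rho_n$ is within $k/n$ of that of $\frac1n\sum_i\delta_{x_i}$. Hence $\rho_n$ converges, as a measure, to the law of $Q$. If $\liminf R_k(x)<\infty$, weak compactness in $L^3$ shows that this law has a density $\rho$, with $\int\rho^3\le\liminf R_k(x)$. This proves (9). ∎

**Remark 4.** For $Q,Q'\in\mathcal K$, (3) and (8) give
$$\mathcal P(Q+Q')\le\liminf\tfrac1nP([Q]+[Q'])\le\mathcal P(Q).$$
So replacing $Q_t(\xi)$ by $Q_t(\xi)+\varepsilon t(1-t)\xi$ raises a finite action in (6) by at most $O(\varepsilon)$. The new path has a bounded density at every $t\in(0,1)$. Requiring such densities therefore does not change $\mathcal J$.

## 5. Proof of Theorem 1

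Put $f(x,y)=\frac1N\log I_{n,m}(D_x,D_y)$. This function is symmetric, and Cauchy–Schwarz gives
$$|f(x,y)|\le|x|\,|y|,\qquad|f(x,y)-f(x,y')|\le|x|\,|y-y'|. \tag{10}$$
By invariance of Haar measure, we must prove that
$$\tfrac2nf(s(A_n),s(B_n))=I^\alpha(\nu_A,\nu_B)+2d_n+o(1). \tag{11}$$

### Step 1. Choice of endpoints

For fixed $M$, bounded convergence gives $\min(s(A_n),M)\to\min(Q_A,M)$ in norm. Hence $\min(s(A_n),M_n)\to Q_A$ in norm if $M_n\to\infty$ slowly enough. Put $r_A=(s(A_n)-M_n)_+\in\Lambda$, define $r_B$ in the same way, and set
$$a=[Q_A]+r_A,\qquad b=[Q_B]+r_B .$$
Then $a,b\in C$, $\|a-s(A_n)\|\to0$ and $\|b-s(B_n)\|\to0$. By (10), we may replace $s(A_n),s(B_n)$ by $a,b$, both in (11) and in $d_n$. By (3) and (7),
$$\tfrac2nW(a)\to\mathcal E(Q_A),\qquad\tfrac2nW(b)\to\mathcal E(Q_B). \tag{12}$$
Applying (7) once more,
$$W(y)\le W(b)+o(n)\quad\text{whenever }y\in C\text{ and }\|y-b\|\to0. \tag{13}$$
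We use the function $\phi$ of Section 3 with these $a,b$ and with $K=\sqrt n$.

### Step 2. Laplace's method

By (F2),
$$Ze^{N\phi(0,a)}=\int_Ce^{N(F(y)-\frac K2|y-b|^2)}dy,\qquad F(y)=f(a,y)-\frac{|a|^2+|y|^2}2+2W(y).$$
We claim that this integral equals $e^{N(F(b)+o(n))}$.

For the lower bound, integrate only over $y=b+z$ with $z\in\Lambda$ and $z_n\le1/n$. This set has volume $n^{-n}/n!=e^{-o(n^2)}$. On it, $F(y)-\frac K2|z|^2\ge F(b)-o(n)$ by (3) and (10).

For the upper bound, (3), (10) and (12) give $\sup F=O(n)$ and $F(b)=O(n)$. A maximizer $y$ of $F(y)-\frac K4|y-b|^2$ therefore satisfies $K|y-b|^2=O(n)$, so $\|y-b\|\to0$. By (10) and (13), the maximum is at most $F(b)+o(n)$. The remaining factor $\int e^{-NK|y-b|^2/4}dy$ is at most $1$ for large $n$. This proves the claim.

Together with (1) and (12), the claim gives
$$\tfrac2n\phi(0,a)=\tfrac2nf(a,b)-\|a\|^2-\|b\|^2+2\mathcal E(Q_B)-c_\alpha+o(1). \tag{14}$$
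In particular, $\phi(0,a)=O(n)$.

### Step 3. Convergence of the action

Subtract the kinetic energy of the straight path, and define
$$\sigma(y)=\tfrac2nS_1(a,y)-\|y-a\|^2=\inf_\gamma\int_0^1\Big(\|\dot\gamma-(y-a)\|^2+\tfrac1nP(\gamma)\Big)dt,$$
$$\sigma_\infty=\mathcal J(\nu_A,\nu_B)-\|Q_B-Q_A\|^2=\inf_Q\int_0^1\Big(\|\dot Q_t-(Q_B-Q_A)\|^2+\mathcal P(Q_t)\Big)dt .$$
We claim that
$$\limsup\sigma(b)\le\sigma_\infty\le\liminf\sigma(y)\quad\text{whenever }y\in C\text{ and }y\rightharpoonup Q_B. \tag{15}$$

Given a path $Q_t$ as in (6), take $\gamma(t)=[Q_t]+(1-t)r_A+tr_B$. This path joins $a$ to $b$ in $C$. The vector $\dot\gamma-(b-a)$ consists of the cell averages of $\dot Q_t-(Q_B-Q_A)$, so its norm is no larger. By (3) and (8), $\frac1nP(\gamma(t))\le\mathcal P(Q_t)+O(\delta^2)$ uniformly in $t$. This proves the first inequality.

For the second, assume that the lower limit is finite, and pass to a subsequence attaining it. Paths $\gamma$ that are optimal up to $1/n$ are bounded in $H^1([0,1];L^2)$. A further subsequence converges weakly in this space to a path $Q$. Then $\gamma(t)\rightharpoonup Q_t$ for every $t$, so $Q$ joins $Q_A$ to $Q_B$ in $\mathcal K$. Apply weak lower semicontinuity of the norm to the kinetic term, and (8) with Fatou's lemma to the potential term. This proves (15).

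### Step 4. Conclusion

Take $y$ from Proposition 2. Since $L_1\ge0$ and $\phi(0,a)=O(n)$, we have $K|y-b|^2=O(n)$, so $\|y-b\|\to0$. Insert (4), (12) and (13) into the two bounds of Proposition 2. As $K=o(n)$, we obtain
$$\sigma(y)-o(1)\ \le\ -\tfrac2n\phi(0,a)-\|b-a\|^2-\mathcal E(Q_A)+\mathcal E(Q_B)\ \le\ \sigma(b)+o(1).$$
The middle expression is bounded, and by (15) it tends to $\sigma_\infty$. In particular, $\mathcal J(\nu_A,\nu_B)<\infty$. Substituting (14) gives
$$\tfrac2nf(a,b)=2\int_0^1ab-\sigma_\infty-\mathcal E(Q_A)-\mathcal E(Q_B)+c_\alpha+o(1).$$
Since
$$-\sigma_\infty=\nu_A(x^2)+\nu_B(x^2)-2\int_0^1Q_AQ_B-\mathcal J(\nu_A,\nu_B),$$
this is (11).

Finally, suppose that $\hat\nu(A_n)(x^2)\to\nu_A(x^2)$. Then $s(A_n)\to Q_A$ in norm. Since $s(B_n)\rightharpoonup Q_B$, it follows that $d_n\to0$. The case of $B$ is symmetric. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

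[BBMP] J. Bun, J.-P. Bouchaud, S. N. Majumdar, M. Potters, Instanton approach to large $N$ Harish-Chandra–Itzykson–Zuber integrals, arXiv:1403.7763.

[BLS] C. Bertucci, P.-L. Lions, P. E. Souganidis, Optimal control of the Dyson equation, arXiv:2610.06460.

[CL] M. G. Crandall, P.-L. Lions, Two approximations of solutions of Hamilton–Jacobi equations, *Math. Comp.* 43 (1984).

[FG] P. J. Forrester, J. Grela, Hydrodynamical spectral evolution for random matrices, arXiv:1507.07274.

[Fl] W. H. Fleming, Exit probabilities and optimal stochastic control, *Appl. Math. Optim.* 4 (1978).

[Fo] P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.

[G] A. Guionnet, First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models, arXiv:math/0211131.

[GH] A. Guionnet, J. Huang, Large deviations asymptotics of rectangular spherical integral, arXiv:2106.07146. Statements and numbering refer to the arXiv version.

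[GZ] A. Guionnet, O. Zeitouni, Large deviations asymptotics for spherical integrals, *J. Funct. Anal.* 188 (2002); addendum, 216 (2004).

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[HM] J. Huang, C. McSwiggen, Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes, arXiv:2305.04131.

[LY] P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).

[Ma] A. Matytsin, On the large-$N$ limit of the Itzykson–Zuber integral, *Nuclear Phys. B* 411 (1994).

[Me] G. Menon, The complex Burgers equation, the HCIZ integral and the Calogero–Moser system, text of a talk at CMSA, Harvard, 2017.

[MM] A. Maillard, J.-C. Mourrat, Efficient computation of the asymptotics of extensive-rank HCIZ integrals, arXiv:2609.07771.

[MMRS] A. Martínez-Finkelshtein, V. Maymeskul, E. A. Rakhmanov, E. B. Saff, Asymptotics for minimal discrete Riesz energy on curves in $\mathbb R^d$, *Canad. J. Math.* 56 (2004).
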